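# Quantized Hall transport of a polaron in a Chern insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity dressed by a Chern insulator acquires a Hall response, which has been calculated to second order in the coupling and is not quantized. We show that this response becomes exactly quantized when summed over the polaron band. For any isolated band and any coupling, a force on the impurity gives the Chern number $C_P$ of that band. A force on the insulator gives $QC_P$, where $Q$ is the number of particles bound to the impurity. We then prove that $C_P\neq0$ for a graphene-like impurity in the inversion-symmetric Haldane model. An arbitrarily weak contact interaction gives a sufficiently heavy impurity the Chern number of the insulator, without tunneling and without a molecule. For heavy impurities $|C_P|=1$ holds at all but isolated couplings, and for flat bands we determine $C_P$ at every coupling. The response to a force on the impurity alone is generically of second order in the coupling, rather than of fourth order as had been expected.

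*Introduction.—* Mobile impurities are versatile probes of quantum matter [1], and cold-atom experiments can prepare Chern bands and measure their Hall drift [2,3]. It is natural to ask whether an impurity can acquire a topological invariant from its medium. A light impurity bound to a quasihole does so by following the quasihole, as Grusdt *et al.* showed with a strong-coupling ansatz, field theory and small-system numerics [4]. Such bound states remain under active study [5].

When nothing is bound, the known results are weaker. Camacho-Guardian *et al.* [6] found a Hall drag at second order in the coupling $g$. It jumps at the topological transition of the Haldane model but is not quantized. Pimenov *et al.* [7] derived the jump analytically and identified it as the only clear signature of topology at weak coupling. Both works treat a polaron at rest. Band topology or Berry curvature can also be induced by tunneling to a Chern insulator [8,9], by a $p$-wave Feshbach coupling [10], or by engineered electron-hole interactions [11].

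Here we consider the entire polaron band. We first prove a sum rule that quantizes its Hall response at any coupling. We then show that the resulting integer is nonzero in the model of Ref. [6] with a heavier impurity, even for the weakly dressed polaron. The calculations keep any number of particle-hole pairs and have controlled remainders.

*System.—* We use a honeycomb lattice with unit bond vectors $\boldsymbol\delta_1,\boldsymbol\delta_2,\boldsymbol\delta_3$, ordered counterclockwise and pointing from sublattice A to B. Let $\mathbf a_1=\boldsymbol\delta_2-\boldsymbol\delta_3$ and cyclically, and define

$$f(\mathbf k)=\sum_je^{i\mathbf k\cdot\boldsymbol\delta_j},\qquad \xi(\mathbf k)+i\zeta(\mathbf k)=\sum_je^{i\mathbf k\cdot\mathbf a_j},\qquad |f|^2=3+2\xi .$$

The majority fermions have the Haldane Hamiltonian [12], with $t_1,t_2>0$:

$$h(\mathbf k)=d_0+\begin{pmatrix}d_z&-t_1f\\-t_1f^*&-d_z\end{pmatrix},\quad d_0=-2t_2\xi\cos\phi,\quad d_z=\Delta+2t_2\zeta\sin\phi. \tag{1}$$

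The bands are $\varepsilon_{c,v}=d_0\pm d$, with $d^2=t_1^2|f|^2+d_z^2$. The valence band has projector $\mathcal P$ and Chern number $C$. The Dirac points are $\pm\mathbf K$, where $e^{i\mathbf K\cdot\mathbf a_j}=e^{2\pi i/3}$. For $\Delta=0$ they have masses $d_z(\pm\mathbf K)=\pm M$, with $M=3\sqrt3\,t_2\sin\phi$, and the sign of $M$ fixes $C=\pm1$.

The impurity hops between nearest neighbors with amplitude $-J$. It interacts through $V=g\sum_{\mathbf r}|\mathbf r\rangle\langle\mathbf r|\,n_{\mathbf r}$, where $n_{\mathbf r}$ is the majority occupation. We take a torus of $L\times L$ cells, with $L$ odd, that holds $L^2+Q$ fermions. The majority Hamiltonian $H_\uparrow$ is measured from the energy of the filled band $|0\rangle$. The polaron of Refs. [6,7] has $Q=0$, and $Q=\mp1$ describes an impurity bound to a hole or a particle.

*Polaron bands.—* We give the majority a uniform vector potential, $h(\mathbf k)\to h(\mathbf k+\boldsymbol\alpha)$, and pass to the frame of the impurity [13]. At total momentum $\mathbf P$, which also absorbs the vector potential of the impurity, the exact Hamiltonian is

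$$H(\mathbf P,\boldsymbol\alpha)=\begin{pmatrix}H_\uparrow+gn_{\mathbf r_A}&-J\sum_je^{i\mathbf P\cdot\boldsymbol\delta_j}\mathcal T_j\\ \text{h.c.}&H_\uparrow+gn_{\mathbf r_B}\end{pmatrix}. \tag{2}$$

Here $\mathbf r_{A,B}$ are the sites of one cell, and $\mathcal T_j$ translates the majority by $\mathbf r_A+\boldsymbol\delta_j-\mathbf r_B$. The interaction has norm at most $|g|$ and the hopping at most $3J$, for every $L$.

We call a nondegenerate eigenstate $\psi(\mathbf P,\boldsymbol\alpha)$ an *isolated band* if its energy $E$ is bounded and lies at least $\eta>0$ from the rest of the spectrum of Eq. (2). Both bounds must be uniform in $\mathbf P$, $\boldsymbol\alpha$ and large $L$.

*External forces and transverse velocity.—* Forces act through $\dot{\mathbf P}=\mathbf F_\downarrow$ and $\dot{\boldsymbol\alpha}=\mathbf F_\uparrow$. For forces along $y$, linear response gives the impurity velocity [14]

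$$v_x=\partial_{P_x}E-\sigma_{\downarrow\downarrow}F_\downarrow-\sigma_{\downarrow\uparrow}F_\uparrow,\qquad \sigma_{\downarrow\downarrow}=\mathcal F(P_x,P_y),\quad\sigma_{\downarrow\uparrow}=\mathcal F(P_x,\alpha_y), \tag{3}$$

where $\mathcal F(\lambda,\lambda')=-2\,\mathrm{Im}\langle\partial_\lambda\psi|\partial_{\lambda'}\psi\rangle$. Inserting a complete set of states turns these into the usual Kubo formulas. The polaron conductivity of Ref. [6] is the impurity density times $\sigma_{\downarrow\downarrow}+\sigma_{\downarrow\uparrow}$, evaluated at $\mathbf P=0$ and $Q=0$.

We define the band sums

$$\Sigma_{\downarrow\sigma}=\frac1{2\pi}\Big\langle\int_{\rm BZ}d^2P\;\sigma_{\downarrow\sigma}\Big\rangle_{\boldsymbol\alpha}, \tag{4}$$

with the customary average over boundary twists [15]. For a free majority particle in the valence band, the same normalization gives $C$.

*Sum rule.—* Let the majority be any band insulator with smooth $h(\mathbf k)$, and let $\psi$ be an isolated band with Chern number $C_P$. Then, for any $g$ and $J$ and all sufficiently large $L$,

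$$\boxed{\;\Sigma_{\downarrow\downarrow}=C_P,\qquad\Sigma_{\downarrow\uparrow}=Q\,C_P.\;} \tag{5}$$

It is known that a twist-averaged drag is a Chern number [16]. The content of Eq. (5) is its value.

To prove this, let $\mathbf b$ be a reciprocal lattice vector. Conjugation by $\exp(i\mathbf b\cdot\sum_{\mathbf r}\mathbf r\,n_{\mathbf r}/L)$ shifts $\boldsymbol\alpha$ by $\mathbf b/L$. Since there are $L^2+Q$ fermions, it also multiplies a translation through $\mathbf R$ by $e^{-iQ\mathbf b\cdot\mathbf R/L}$. We therefore use the variables $\mathbf p=\mathbf P+Q\boldsymbol\alpha$ and $\boldsymbol\alpha$. Up to constant unitaries, $H$ has periods $\mathbf b$ in $\mathbf p$ and $\mathbf b/L$ in $\boldsymbol\alpha$. With $\tilde{\mathcal F}$ the curvature in these variables, the chain rule gives

$$\sigma_{\downarrow\downarrow}=\tilde{\mathcal F}(p_x,p_y),\qquad\sigma_{\downarrow\uparrow}=Q\,\tilde{\mathcal F}(p_x,p_y)+\tilde{\mathcal F}(p_x,\alpha_y). \tag{6}$$

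The integral of $\tilde{\mathcal F}(p_x,p_y)$ is $2\pi C_P$. It remains to show that the last term averages to zero.

Let $\bar{\mathcal F}_{ij}$ be the average of $\tilde{\mathcal F}(p_i,\alpha_j)$ over $\mathbf p$ and $\boldsymbol\alpha$. The primitive periods $\mathbf b_\mu$ in $\mathbf p$ and $\mathbf b_\nu/L$ in $\boldsymbol\alpha$ span a torus with integer Chern number $n_{\mu\nu}$. Hence

$$\sum_{ij}b_{\mu i}b_{\nu j}\bar{\mathcal F}_{ij}=2\pi L\,n_{\mu\nu}. \tag{7}$$

We now bound the left side independently of $L$. Split the majority current $\partial_{\alpha_j}H_\uparrow$ into its intraband part $I_D$ and interband part $I_O$. The latter is a commutator, $I_O=i[H_\uparrow,Y]$. Here $Y$ is the Hermitian, translation-invariant one-body operator with elements $y_{cv}=-i(\partial_jh)_{cv}/(\varepsilon_c-\varepsilon_v)$. It commutes with the impurity hopping, so $I_O=i[H,Y]-i[V,Y]$. With $\mathcal R$ the reduced resolvent of $H$ at $E$, the part of $\partial_{\alpha_j}\psi$ orthogonal to $\psi$ is

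$$-i(Y-\langle Y\rangle)\psi-\mathcal R\big(I_D-i[V,Y]-Q\,\partial_{P_j}H\big)\psi. \tag{8}$$

The second term is bounded uniformly in $L$, for three reasons:

- We have $\|\mathcal R\|\le1/\eta$, $\|\partial_{P_j}H\|\le3J$ and $\|[V,Y]\|\le2|g|\,\|y\|$.
- Apart from a constant, which $\mathcal R$ removes, $I_D$ is bounded by the largest band velocity times the number of particles and holes.
- That number is at most $H_\uparrow-E_FQ$ divided by half the gap, with $E_F$ at midgap. All these operators commute, and $\|H_\uparrow\psi\|\le|E|+|g|+3J$.

The part of $\partial_{p_i}\psi$ orthogonal to $\psi$ has norm at most $3J/\eta$. Thus

$$\tilde{\mathcal F}(p_i,\alpha_j)=\partial_{p_i}\langle Y\rangle+O(L^0). \tag{9}$$

The total derivative averages to zero, so Eq. (7) gives $n_{\mu\nu}=O(1/L)$. These integers must vanish for large $L$. Then $\bar{\mathcal F}_{ij}=0$, which proves Eq. (5).

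For $Q=0$, the drag studied in Refs. [6,7] therefore cancels exactly over an isolated band. What survives is $C_P$.

*Induced Haldane mass.—* From now on we take $\Delta=0$, $M\ne0$ and $t_2\le t_1/8$, which includes the value $t_2=0.1t_1$ of Ref. [6]. We consider the lowest band at given $Q$. The bare impurity bands touch at $\pm\mathbf K$. If the interaction generates masses $\pm m_P$ at these points, comparison with Eq. (1) gives

$$C_P=C\,\mathrm{sgn}(m_P/M). \tag{10}$$

We calculate $m_P$ in two regimes.

At weak coupling and $Q=0$, the impurity creates a pair at one site and absorbs it at another. The amplitude for the pair to propagate is

$$\chi(\mathbf R,\tau)=\langle0|\delta n_{\mathbf r_A}e^{-\tau H_\uparrow}\delta n_{\mathbf r_A+\mathbf R}|0\rangle,\qquad\delta n=n-\tfrac12 .$$

Although the interaction is real and local, this amplitude is complex. In the Supplemental Material (SM) we prove that

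$$\mathrm{sgn}\,\mathrm{Im}\chi(\mathbf a_j,\tau)=\mathrm{sgn}\,M\quad\text{for all }\tau>0. \tag{11}$$

The moments $\chi_n=\int_0^\infty d\tau\,\tau^{n-1}\chi(\mathbf a_j,\tau)/(n-1)!$ inherit this sign. For $3J<2|M|$ we find $m_P=g^2m(J)+O(g^3)$, where

$$m(J)=\int_0^\infty\! d\tau\sum_{\mathbf R}\mathcal G(\mathbf R,\tau)\sin(\mathbf K\cdot\mathbf R)\,\mathrm{Im}\chi(\mathbf R,\tau)=3\sqrt3\,J^2\,\mathrm{Im}\chi_3+O(J^4). \tag{12}$$

The coefficients $\mathcal G\ge0$ are defined by $\cosh(\tau J|f(\mathbf q)|)=\sum_{\mathbf R}\mathcal G(\mathbf R,\tau)e^{i\mathbf q\cdot\mathbf R}$.

At arbitrary coupling we expand in $J$ instead. Let $\Psi_{\mathbf r}$ be the exact ground state of $H_{\mathbf r}=H_\uparrow+gn_{\mathbf r}$ with charge $Q$. Let $\Gamma$ be its gap and $G_{\mathbf r}\geq0$ its reduced resolvent. For $\mathbf r$ on sublattice B, with neighbors $\mathbf r_j=\mathbf r-\boldsymbol\delta_j$, define

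$$S=\langle\Psi_{\mathbf r_j}|\Psi_{\mathbf r}\rangle,\qquad T=\langle\Psi_{\mathbf r_2}|G_{\mathbf r}|\Psi_{\mathbf r_3}\rangle. \tag{13}$$

The two lowest states of Eq. (2) are unitarily equivalent to those of a $2\times2$ matrix [17,18]. Up to a multiple of the identity, it is

$$H_{\rm eff}(\mathbf p)=\begin{pmatrix}2J^2\zeta\,\mathrm{Im}T&-JSf\\-JS^*f^*&-2J^2\zeta\,\mathrm{Im}T\end{pmatrix}+O(J^3/\Gamma^2). \tag{14}$$

This is again a Haldane model, with $m_P=3\sqrt3J^2\,\mathrm{Im}T$. If $S\neq0$ and $\mathrm{Im}T\ne0$, its gap is of order $J^2$, and the remainder cannot close it for small $J$.

*Results.—* We obtain four statements, proved in the SM. In (i)–(iii) the band is isolated, so Eq. (5) applies.

**(i) Weak coupling.** Let $Q=0$ and $0<J<2|M|/3$. Outside a discrete set of $J$, we have $|C_P|=1$ for all sufficiently small $g\ne0$ of either sign. For small $J$,

$$C_P=C. \tag{15}$$

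If $|M|/t_1$ is below an absolute constant, Eq. (15) holds for *every* $J$ in the window.

The window cannot be enlarged. For $3J>2|M|$, a bare impurity at $\mathbf K$ lies above the threshold for emitting an intervalley pair and dropping to the band bottom.

**(ii) Arbitrary coupling.** Let $Q=0$ or $Q=-\mathrm{sgn}\,g$. For every $g\neq0$ outside a discrete set, $|C_P|=1$ for all sufficiently small $J>0$. For small $|g|$, the neutral band has $C_P=C$ and the charged band has $C_P=-C$.

**(iii) Flat bands.** Replace $h$ by $\gamma(1-\mathcal P)$, with $\gamma>0$. Define

$$S_0=\tfrac13\!\int_{\mathbf k}\frac{t_1|f|^2}d,\qquad\zeta_0=\tfrac13\!\int_{\mathbf k}\frac{\zeta d_z}d,\qquad\Lambda=\sqrt{\gamma^2+g^2},\qquad\cos2\theta=\gamma/\Lambda ,$$

where $\int_{\mathbf k}$ is the Brillouin-zone average. Then, exactly,

$$\begin{aligned}Q=0:\quad&S=\cos^2\theta-S_0^2\sin^2\theta,&&\mathrm{Im}T=-\frac{2\zeta_0S_0^2\Lambda\sin^4\theta}{\gamma(\gamma+\Lambda)},\\Q=-\mathrm{sgn}\,g:\quad&|S|=S_0,&&\mathrm{Im}T=-\zeta_0\Big(\frac2{|g|}+\frac1\gamma\Big).\end{aligned} \tag{16}$$

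Both sectors have $C_P=-C$ for *every* $g\ne0$. It suffices that $J<c\gamma\sin^4\theta$ in the first case and $J<c\min(|g|,\gamma)$ in the second, where $c>0$ depends only on $\mathcal P$. Neither condition deteriorates as $|g|\to\infty$.

For heavy impurities, these results give the following band sums.

| Majority | $Q$ | Coupling | $\Sigma_{\downarrow\downarrow}$ | $\Sigma_{\downarrow\uparrow}$ |
|---|---|---|---|---|
| Haldane | $0$ | weak | $C$ | $0$ |
| Haldane | $-\mathrm{sgn}\,g$ | weak | $-C$ | $C\,\mathrm{sgn}\,g$ |
| Haldane | $0$ or $-\mathrm{sgn}\,g$ | all but a discrete set | $\pm1$ | $\pm Q$ |
| Flattened | $0$ | every $g\ne0$ | $-C$ | $0$ |
| Flattened | $-\mathrm{sgn}\,g$ | every $g\neq0$ | $-C$ | $C\,\mathrm{sgn}\,g$ |

In the first row, a force on both species, as applied in Ref. [6], gives exactly the Hall conductivity of the insulator. This includes $\phi=\pi/2$, where the second-order drag at $\mathbf P=0$ vanishes [7].

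**(iv) Force on the impurity alone.** For $Q=0$ and $\mathbf P=0$,

$$\sigma_{\downarrow\downarrow}=s(J)\,g^2+O(g^3),\qquad s(J)=-3\sqrt3\,J^2\,\mathrm{Im}\chi_4+O(J^3). \tag{17}$$

The coefficient $s(J)$ is nonzero for all $J>0$ outside a discrete set, with no restriction to heavy impurities.

Reference [6] expected $\sigma_{\downarrow\downarrow}\propto g^4$, from two successive drag processes. That argument misses the Berry curvature produced by a single virtual pair. Generically, $\sigma_{\downarrow\downarrow}$ must be kept at second order.

*Concluding remarks.—* Dilute impurities spread uniformly over the band drift with $v_x=-(\mathcal A/2\pi)C_P(F_\downarrow+QF_\uparrow)$, where $\mathcal A$ is the cell area. The method of Ref. [3] could therefore measure both $C_P$ and $Q$. The forces must be weak on the scale of the induced gap $2|m_P|$, which is small in the regimes treated here.

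The sum rule is general, but the values of $C_P$ have a narrower scope. The table shows that $C_P$ is not a function of $C$ alone. A sublattice offset $\Delta=O(J^2)$ adds $(E_A-E_B)\sigma_z/2$ to Eq. (14), where $E_{A,B}$ are the static ground-state energies. To leading order in $J$, the nonzero plateau then ends at $|E_A-E_B|=6\sqrt3J^2|\mathrm{Im}T|$.

We have not located the exceptional values in (i), (ii) and (iv), nor fixed the sign in (ii) at intermediate coupling. The equal-mass case $J=t_1$ of Ref. [6] lies outside the window in (i).

---

# Supplemental Material

We set $t_1=1$ and take $M>0$. Time reversal gives the case $M<0$. We calculate on the infinite lattice, in the Fock space of particles and holes. Section III explains the passage to the torus.

## I. Haldane bands and the sign of the pair amplitude

**Band edges.** From $\xi^2+\zeta^2\le9$ we get $\zeta^2\le3(9-|f|^2)$, and hence $d\le3$.

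The numbers $e^{i\mathbf k\cdot\boldsymbol\delta_j}$ are the roots of $\lambda^3-f\lambda^2+f^*\lambda-1$, whose discriminant is $-4\zeta^2$. Therefore

$$4\zeta^2=27-18|f|^2-|f|^4+8\,\mathrm{Re}f^3\ge27(1-|f|^2).$$

The inequality is termwise for $|f|\le1$ and trivial otherwise. It implies $d^2\ge M^2+(1-M^2)|f|^2$. Using $M^2\le27/64$ and $d\le3$,

$$d-M\ge\tfrac5{32}|f|^2,\qquad|d_0-d_0(\mathbf K)|\le t_2|f|^2\le\tfrac45(d-M). \tag{S1}$$

The band edges $E_v$ and $E_c=E_v+2M$ are thus attained only at $\pm\mathbf K$, and both are quadratic.

**Proof of Eq. (11).** Wick's theorem gives

$$\chi(\mathbf R,\tau)=\langle\mathbf r_A|e^{-\tau h}(1-\mathcal P)|\mathbf r_A+\mathbf R\rangle\langle\mathbf r_A+\mathbf R|e^{\tau h}\mathcal P|\mathbf r_A\rangle .$$

The conduction and valence states have weights $(1\pm d_z/d)/2$ on sublattice A, and $d_z$ is odd in $\mathbf k$. Hence $\chi=(X_+-iZ_+)(X_--iZ_-)/4$, with

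$$X_\pm=\int_{\mathbf k}\cos(\mathbf k\cdot\mathbf R)\,e^{-\tau(d\pm d_0)},\qquad Z_\pm=\int_{\mathbf k}\sin(\mathbf k\cdot\mathbf R)\frac{d_z}d\,e^{-\tau(d\pm d_0)},$$

so that

$$\mathrm{Im}\chi=-\tfrac14(X_+Z_-+X_-Z_+). \tag{S2}$$

For $\mathbf R=\mathbf a_j$, rotation symmetry replaces the cosine by $\xi/3$ and the sine by $\zeta/3$. Since $\zeta d_z\ge0$, we have $Z_\pm>0$.

To find the sign of $X_\pm$, group the momenta into triples $\mathbf k+j\mathbf K$, with $j=0,1,2$. A shift by $\mathbf K$ multiplies $\xi+i\zeta$ by $e^{2\pi i/3}$. Within a triple, $\xi^2+\zeta^2$ is constant and the values $\xi_j$ sum to zero. For distinct $i,j,l$,

$$d_i^2-d_j^2=(\xi_i-\xi_j)\big(2+4t_2^2\sin^2\!\phi\;\xi_l\big).$$

Here $d_i$ denotes $d$ at the $i$th point of the triple. Using $\xi_l\ge-3/2$ and $d\le3$,

$$\frac{d_i-d_j}{\xi_i-\xi_j}\ge\frac{2-3/32}6>\frac14\ge2t_2|\cos\phi| .$$

So $F=e^{-\tau(d\pm d_0)}$ strictly decreases with $\xi$ on each triple. Unless all $\xi_j$ vanish,

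$$\sum_j\xi_jF_j=\tfrac13\sum_{i<j}(\xi_i-\xi_j)(F_i-F_j)<0 .$$

Thus $X_\pm<0$, and Eq. (S2) gives Eq. (11).

## II. Weak coupling

**Opening of the gap.** We drop the constant Hartree shift $g/2$ and call the remaining interaction $g\,\delta V$. Let $H_J$ be the hopping term in Eq. (2). States containing pairs have energy at least $2M-3J-|g|$, which is positive for small $g$. Eliminating them exactly gives the Hermitian $2\times2$ Feshbach matrix

$$h_\downarrow(\mathbf p)+g^2\,\Xi(\mathbf p,E)+O(g^3),\qquad\Xi=-\langle0|\delta V(H_\uparrow+H_J-E)^{-1}\delta V|0\rangle, \tag{S3}$$

where $h_\downarrow$ is the bare impurity Hamiltonian. The self-energy $\Xi$ and its derivatives are bounded below the threshold. The zero-pair component of the ground state is the lower eigenvector of Eq. (S3), so the two have the same Chern number.

The off-diagonal element can vanish only within $O(g^2)$ of $\pm\mathbf K$, where $E=O(g^2)$. There the coefficient of $\sigma_z$ is $\pm g^2m+O(g^3)$. By inversion symmetry,

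$$2m=\Xi_{AA}(\mathbf K,0)-\Xi_{AA}(-\mathbf K,0).$$

Suppose $m\ne0$. The eigenvalues of Eq. (S3) are then split by at least a constant times $g^2$, and their slopes in $E$ are $O(g^2)$. The band is therefore isolated. Linear interpolation to $h_\downarrow+g^2m\,\sigma_z\,\zeta(\mathbf p)/\zeta(\mathbf K)$ keeps the gap open, which proves Eq. (10).

The operator $H_J$ commutes with $H_\uparrow$, and only its even powers contribute to $\Xi_{AA}$. Writing the resolvent as a $\tau$ integral gives

$$\Xi_{AA}(\mathbf p,0)=-\int_0^\infty d\tau\sum_{\mathbf R}\mathcal G(\mathbf R,\tau)\,e^{i\mathbf p\cdot\mathbf R}\chi(\mathbf R,\tau).$$

Equation (12) follows from $\chi(-\mathbf R,\tau)=\chi(\mathbf R,\tau)^*$. At order $J^2$ only the six vectors $\pm\mathbf a_j$ contribute. The function $m(J)$ is analytic for $|3J|<2M$, and Eq. (11) makes it positive at small $J>0$. Its zeros are therefore discrete.

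**The whole window for small $M$.** All constants in this paragraph are absolute. We subtract $d_0(\mathbf K)$ from $d_0$, which leaves Eq. (S2) unchanged. By Eq. (S1), $d\pm d_0$ now lies between $M+(d-M)/5$ and $2d$.

The fraction of states with $d-M<\omega$ is $O(\omega(\omega+M))$, and $|d_z|\le M$. Uniformly in $\mathbf R$, it follows that

$$|X_\pm|\lesssim\frac{1+M\tau}{\tau^2}\,e^{-M\tau},\qquad|Z_\pm|\lesssim\frac M\tau\,e^{-M\tau}.$$

Put $\lambda=3J/2M<1$ and $x=2M\tau$, and note that $\sum_{\mathbf R}\mathcal G=\cosh3J\tau$. The terms of Eq. (12) beyond order $J^2$ are then bounded by a constant times

$$\lambda^4M^3\int_0^\infty\frac{dx}{x^3}\Big(\cosh x-1-\frac{x^2}2\Big)(1+x)e^{-x}=O(J^2M). \tag{S4}$$

For the leading term, take $\mathbf R=\mathbf a_j$ and $\tau_0<\tau<1/M$, with $\tau_0$ a large constant. The region $|f|<1/\tau$ contributes at least $c/\tau^2$ to $-X_\pm$ and at least $cM/\tau$ to $Z_\pm$. The only contribution of the opposite sign comes from $\xi>0$, and it is exponentially small in $\tau$.

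Hence $\mathrm{Im}\chi\gtrsim M/\tau^3$ on this interval, and it is positive for all other $\tau$. The leading term of Eq. (12) is therefore at least $cJ^2M\ln(1/M\tau_0)$. For small $M$ it dominates Eq. (S4) throughout the window. This completes the proof of (i).

**Proof of (iv).** At $\mathbf P=0$ and $g=0$, the ground state $\psi_0=(|0\rangle,|0\rangle)/\sqrt2$ is isolated for every $J>0$. The velocity $v_i=\partial_{P_i}H$ annihilates it. Let $R_0=(H_\uparrow+H_J+3J)^{-1}$ on the one-pair states. The part of $\partial_{P_i}\psi$ orthogonal to $\psi$ is $gR_0v_iR_0\,\delta V\psi_0+O(g^2)$. Thus

$$s(J)=-2\,\mathrm{Im}\langle\psi_0|\delta V\,R_0v_xR_0^2v_yR_0\,\delta V|\psi_0\rangle. \tag{S5}$$

Because $H_J+3J\ge0$, this function is analytic for all $J>0$ and also at $J=0$.

To lowest order in $J$ we may set $R_0=H_\uparrow^{-1}$, which commutes with $v_i$. The AA block of $v_xv_y$ is $J^2\sum_{jl}\delta_{jx}\delta_{ly}\mathcal T_j\mathcal T_l^\dagger$, and inversion shows that the BB block contributes equally. Each of the three cyclic pairs has $\boldsymbol\delta_j\times\boldsymbol\delta_l=\sqrt3/2$, which gives Eq. (17). Equation (11) implies $\mathrm{Im}\chi_4\ne0$, so the zeros of $s(J)$ are discrete.

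## III. Heavy impurity at arbitrary coupling

**Static states.** The particle-hole transformation $c_{\mathbf r}\to\pm c_{\mathbf r}^\dagger$, with opposite signs on the two sublattices, maps $(\phi,g,Q)$ to $(\pi-\phi,-g,-Q)$. It preserves $C$ and $C_P$, so we may take $g>0$.

Let $h_{\mathbf r}=h+g|\mathbf r\rangle\langle\mathbf r|$. By Eq. (S1), $\langle\mathbf r|(E-h)^{-1}|\mathbf r\rangle$ decreases from $+\infty$ to $-\infty$ across the gap. It equals $1/g$ at a single energy $E_b$. So $h_{\mathbf r}$ has exactly one state in the gap,

$$\varphi_{\mathbf r}=\mathcal N(E_b-h)^{-1}|\mathbf r\rangle .$$

The neutral ground state $\Phi_{\mathbf r}$ fills all levels up to and including $E_b$, and we call its projector $\mathcal P_{\mathbf r}$. Its gap is $E_c-E_b>0$. The ground state with $Q=-1$ is $c(\varphi_{\mathbf r})\Phi_{\mathbf r}$, where $c(u)$ annihilates the orbital $u$. Its gap is $E_b-E_v>0$.

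Both states are invariant under rotations by $2\pi/3$ about $\mathbf r$. For $\Phi_{\mathbf r}$ this follows by continuity from $g=0$, and $\varphi_{\mathbf r}$ is invariant by construction. Both are simple isolated eigenstates of an operator with a bounded perturbation linear in $g$, so they are analytic for $0<g<\infty$ [17].

**Derivation of Eq. (14).** Inversion makes the static energies on A and B equal. The first-order hopping element is $-JSf$. The second-order term is diagonal, with entries $-J^2w(\pm\mathbf p)$, where

$$w(\mathbf p)=\Big\|G_{\mathbf r}^{1/2}\sum_je^{-i\mathbf p\cdot\boldsymbol\delta_j}\Psi_{\mathbf r_j}\Big\|^2=\text{const}+2\xi\,\mathrm{Re}T-2\zeta\,\mathrm{Im}T. \tag{S6}$$

This gives Eq. (14). The remainder follows from $\|H_J\|\le3J$.

Since $|S|^2$ and $\mathrm{Im}T$ are analytic in $g$, statement (ii) follows once we show that they are nonzero, with the stated signs, for small $g$.

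**Neutral sector.** Here $\Psi_{\mathbf r}=|0\rangle-gH_\uparrow^{-1}\delta n_{\mathbf r}|0\rangle+O(g^2)$, so $S\to1$. Using $G_{\mathbf r}\Psi_{\mathbf r}=0$,

$$T=g^2\langle0|(\delta n_{\mathbf r_2}-\delta n_{\mathbf r})H_\uparrow^{-3}(\delta n_{\mathbf r_3}-\delta n_{\mathbf r})|0\rangle+O(g^3).$$

By rotation symmetry, the terms containing $\delta n_{\mathbf r}$ have a real sum. Thus $\mathrm{Im}T=g^2\,\mathrm{Im}\chi_3+O(g^3)>0$.

**Charged sector.** Put $e_b=E_b-E_v$ and $\ell=\ln(1/e_b)$, and write $\varphi_j=\varphi_{\mathbf r_j}$. As $g\to0$ at fixed $M$, we have $e_b\to0$. The quadratic band edge gives $\mathcal N^2\asymp e_b$. For neighboring sites,

$$\langle\mathbf r|(E_b-h)^{-n}|\mathbf r_j\rangle=\frac16\int_{\mathbf k}\frac{|f|^2}d\Big[\frac1{(E_b-\varepsilon_v)^n}-\frac1{(E_b-\varepsilon_c)^n}\Big]. \tag{S7}$$

This is $O(1)$ for $n=1$ and of order $\ell$ for $n=2$. In particular, $\langle\varphi_j|\varphi_{\mathbf r}\rangle\asymp\mathcal N^2\ell$.

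Let $D_j=\mathcal P_{\mathbf r_j}-\mathcal P_{\mathbf r}$, which has norm $O(g)$, and let $S_N=\langle\Phi_{\mathbf r_j}|\Phi_{\mathbf r}\rangle\to1$. For an orbital $u$ occupied in $\Phi_{\mathbf r}$, the overlap rule for Slater determinants [20] reads

$$\langle c(u)\Phi_{\mathbf r}|c(\varphi_j)\Phi_{\mathbf r_j}\rangle=S_N^*\langle\varphi_j|(1-D_j^2)^{-1}|u\rangle. \tag{S8}$$

By Eq. (S7), $(h_{\mathbf r}-E_b)\varphi_j$ has norm $O(\mathcal N)$. The empty states of $h_{\mathbf r}$ lie a finite distance above $E_b$, so

$$\|D_j\varphi_j\|=\|(1-\mathcal P_{\mathbf r})\varphi_j\|=O(\mathcal N).$$

In the same way, $\|D_j\varphi_{\mathbf r}\|=O(\mathcal N)$. Taking $u=\varphi_{\mathbf r}$ in Eq. (S8) gives

$$S^*=S_N^*\big[\langle\varphi_j|\varphi_{\mathbf r}\rangle+O(\mathcal N^2)\big]\neq0 .$$

We next compare $w(\mathbf K)$ with $w(-\mathbf K)$. States with a particle above $E_c$ cost at least $E_c-E_b$ and contribute a nonnegative term of order one. The remaining states have a single hole. By Eq. (S8), the one-hole part of the vector summed in Eq. (S6) is $c(v_{\mathbf p})\Phi_{\mathbf r}$, with

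$$v_{\mathbf p}=S_N\big[u_{\mathbf p}+O(\mathcal N)\big],\qquad u_{\mathbf p}=\sum_je^{i\mathbf p\cdot\boldsymbol\delta_j}\varphi_j .$$

At $\mathbf p=\pm\mathbf K$, rotation symmetry makes both vectors orthogonal to $\varphi_{\mathbf r}$ and to $|\mathbf r\rangle$. The one-hole contribution to $w$ is then $\langle v_{\mathbf p}|(E_b-h_{\mathbf r})^{-1}|v_{\mathbf p}\rangle$, and $E_b-h_{\mathbf r}\ge e_b$ on these states. Moreover,

$$\|u_{\mathbf p}\|^2=\mathcal N^2\int_{\mathbf k}|f(\mathbf k+\mathbf p)|^2\frac{1-d_z/d}{2(E_b-\varepsilon_v)^2}+O(\mathcal N^2). \tag{S9}$$

For $\mathbf p=-\mathbf K$, the numerator vanishes quadratically at both band maxima. At $\mathbf k=\mathbf K$ this is due to $1-d_z/d$, and at $\mathbf k=-\mathbf K$ it is due to $|f|^2$. Hence $\|v_{-\mathbf K}\|^2=O(e_b\ell)$ and $w(-\mathbf K)=O(\ell)$.

For $\mathbf p=\mathbf K$, Eq. (S9) tends to $9$. Also, $(E_b-h_{\mathbf r})u_{\mathbf K}=\mathcal N\sum_je^{i\mathbf K\cdot\boldsymbol\delta_j}|\mathbf r_j\rangle$ has norm $\sqrt3\,\mathcal N$. With $u'=\mathcal P_{\mathbf r}u_{\mathbf K}$, the Cauchy–Schwarz inequality gives

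$$w(\mathbf K)\ge\frac{|\langle u'|v_{\mathbf K}\rangle|^2}{\langle u'|(E_b-h_{\mathbf r})|u'\rangle}\gtrsim e_b^{-1/2}\gg\ell .$$

Equation (S6) gives $w(\mathbf K)-w(-\mathbf K)=-6\sqrt3\,\mathrm{Im}T$. Therefore $\mathrm{Im}T<0$, which completes the proof of (ii).

**The finite torus.** By periodicity we may take $\boldsymbol\alpha=O(1/L)$. The remainder estimates in Eqs. (14) and (S3) use only operator norms and gaps, so they are uniform in $L$. The momentum sums in Eq. (S3) converge uniformly to their integrals.

For Eq. (14), the resolvents of $h_{\mathbf r}$ and $h$ differ by a rank-one term that decays exponentially away from $\mathbf r$, uniformly in $L$ [19]. The same holds for $\mathcal P_{\mathbf r}-\mathcal P$ and $\varphi_{\mathbf r}$. The static energies, $S$, and $\langle\Psi_{\mathbf r_2}|e^{-\tau H_{\mathbf r}}|\Psi_{\mathbf r_3}\rangle$ are traces, determinants and contractions of such localized operators. They therefore converge as $L\to\infty$, uniformly in $\boldsymbol\alpha$. So does $T$, which is a $\tau$ integral dominated by $e^{-\Gamma\tau}$.

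At fixed $g$ and $J$, the gap and the Chern number found above thus persist for all large $L$.

## IV. Flat bands

Define particle and hole operators localized around a site,

$$a_{\mathbf r}^\dagger=\sqrt2\,c^\dagger\big((1-\mathcal P)|\mathbf r\rangle\big),\qquad b_{\mathbf r}^\dagger=\sqrt2\,c\big(\mathcal P|\mathbf r\rangle\big).$$

The impurity at $\mathbf r$ couples only the corresponding valence and conduction orbitals. On them,

$$h_{\mathbf r}=\begin{pmatrix}g/2&g/2\\g/2&\gamma+g/2\end{pmatrix},\qquad\lambda_\pm=\frac{\gamma+g\pm\Lambda}2 ,$$

where $\lambda_\pm$ are the eigenvalues. All orthogonal orbitals are spectators, with energy $0$ or $\gamma$.

The matrix elements of $\mathcal P$ are

$$2\langle\mathbf r|\mathcal P|\mathbf r_j\rangle=S_0,\qquad2\langle\mathbf r_2|\mathcal P|\mathbf r_3\rangle=i\zeta_0 ,$$

with $\zeta_0>0$ and $0<S_0\le\frac13\int_{\mathbf k}|f|\le1/\sqrt3$. Separating the spectator parts, marked by tildes,

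$$a_{\mathbf r_j}^\dagger=-S_0a_{\mathbf r}^\dagger+\tilde a_j^\dagger,\qquad b_{\mathbf r_j}^\dagger=S_0b_{\mathbf r}^\dagger+\tilde b_j^\dagger,\qquad\langle\tilde a_2\tilde a_3^\dagger\rangle=\langle\tilde b_2\tilde b_3^\dagger\rangle=\kappa\equiv-S_0^2-i\zeta_0 .$$

**Charged sector.** For $g>0$, the ground state is $\Psi_{\mathbf r}=b_{\mathbf r}^\dagger|0\rangle$. It has zero energy and gap $\lambda_-\asymp\min(g,\gamma)$. Then $S=S_0$, and $T$ equals $\kappa$ times the upper-left element of the inverse of the above matrix:

$$T=\kappa\,(2/g+1/\gamma).$$

**Neutral sector.** The ground state is $\Psi_{\mathbf r}=(\cos\theta-\sin\theta\,a_{\mathbf r}^\dagger b_{\mathbf r}^\dagger)|0\rangle$, with gap at least $\gamma/2$. This gives the value of $S$ in Eq. (16), which is at least $1/3$.

The resolvent $G_{\mathbf r}$ conserves the spectators, so the four parts of $\Psi_{\mathbf r_j}$ contribute separately:

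- The part without spectators is independent of $j$ and gives a real term.
- The part $a_{\mathbf r}^\dagger\tilde b_j^\dagger|0\rangle$ has excitation energy $\lambda_+$.
- The part $\tilde a_j^\dagger b_{\mathbf r}^\dagger|0\rangle$ has excitation energy $\gamma-\lambda_-$.
- The part $\tilde a_j^\dagger\tilde b_j^\dagger|0\rangle$ has excitation energies $\gamma$ and $\gamma+\Lambda$, with weights $\cos^2\theta$ and $\sin^2\theta$.

Using $1/\lambda_++1/(\gamma-\lambda_-)=2/\gamma$, we find

$$\mathrm{Im}T=\sin^2\theta\;\mathrm{Im}\Big[\frac{2S_0^2\kappa}\gamma+\kappa^2\Big(\frac{\cos^2\theta}\gamma+\frac{\sin^2\theta}{\gamma+\Lambda}\Big)\Big]. \tag{S10}$$

Inserting $\mathrm{Im}\,\kappa=-\zeta_0$ and $\mathrm{Im}\,\kappa^2=2\zeta_0S_0^2$ gives Eq. (16). Negative $g$ follows from the particle-hole transformation.

In both sectors $\mathrm{Im}T<0$, and $|S|$ is bounded below independently of $g$. The remainder in Eq. (14) is therefore smaller than the gap once $J$ is below a constant times $\Gamma^2|\mathrm{Im}T|$. This gives the two conditions in (iii).
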